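\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{question}[defn]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\II{\mathcal I}
\def\OO{\mathcal O}
\def\RR{\mathcal R}
\def\kk{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\def\lHom{\mathop{\mathcal Hom}\nolimits}

\begin{document}

\title{Syzygies of Non-Reduced Curves and the Relative Mukai Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Green's $2g+1+p$ theorem to all generically planar Cohen-Macaulay curves, in any characteristic and with no connectedness assumption. This class contains all reduced curves and all projective curves without embedded points on normal surfaces. As a consequence, the relative form of Mukai's conjecture on syzygies of adjoint bundles holds, for every $p$ and with the optimal constant, for all non-constant projective morphisms from a smooth surface. It also holds in any dimension when the fibers are generically reduced curves or points. Finally, on a complex Mori dream surface and for fixed $p$, Mukai's conjecture holds for all but finitely many polarizations.
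\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of syzygies of projective varieties is modeled on a theorem of Green \cite{Gre84}. It says that a line bundle of degree at least $2g+1+p$ on a smooth curve of genus $g$ has property $N_p$. For $p = 0$ this means that the bundle is very ample and normally generated. For $p \geq 1$ one asks in addition that the ideal of the embedded curve is generated by quadrics, and that its resolution is linear for the next $p-1$ steps.

The curves that arise as fibers of morphisms are usually reducible and non-reduced. Catanese, Franciosi, Hulek, and Reid found the right numerical condition for such curves in \cite{CFHR99}: a line bundle $B$ on a Cohen-Macaulay curve is very ample if $\deg B|_Y \geq 2p_a(Y)+1$ for all subcurves $Y$. This suggests the following problem.

\begin{question}
\label{q:green}
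Let $B$ be a line bundle on a projective Cohen-Macaulay curve $Z$, and assume that
\begin{equation}
\label{eq:degree}
\deg B|_Y \geq 2p_a(Y) + 1 + p \quad \text{for every subcurve $Y \subset Z$.}
\end{equation}
Does $B$ have property $N_p$?
\end{question}

The closest earlier results known to us are due to Franciosi \cite{Fra04}, who proved normal generation for curves on smooth surfaces under further hypotheses such as numerical connectedness, and to Ballico and Franciosi \cite{BF00}, who treated higher syzygies of reduced curves. The usual proofs for smooth curves \cite{Gre84, GL88, Laz89} use points in general position, or the fact that a product of non-zero sections is non-zero. Neither is available on a non-reduced curve.

We call $Z$ \emph{generically planar} if its local ring at each generic point has a principal maximal ideal. There is no condition on the singularities at closed points. Reduced curves and curves on normal surfaces are generically planar. Our main result answers the question for this class.

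\begin{thm}
\label{thm:main}
Let $Z$ be a generically planar projective Cohen-Macaulay curve over an algebraically closed field, and let $p \geq 0$. Every line bundle $B$ that satisfies \eqref{eq:degree} has property $N_p$.
\end{thm}

The applications concern adjoint bundles. Mukai read Green's theorem as a statement about $K + (p+3)A$ with $A$ ample, and he conjectured that $K_X + (p+4)A$ has property $N_p$ on a smooth projective surface $X$ (see \cite{EL93}). Ein and Lazarsfeld proved this over $\mathbb C$ for very ample $A$ \cite{EL93}. In the relative form of the problem one fixes a projective morphism $f$, takes $A$ to be $f$-ample, and replaces the dimension of $X$ by that of the fibers. For one-dimensional fibers the expected bundle is again $K_X + (p+3)A$.

\begin{thm}
\label{thm:relative}
Let $f \colon X \to S$ be a projective morphism of varieties with fibers of dimension at most one. Assume that one of the following holds.
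\begin{enumerate}[(a)]
\item $X$ is a surface with at most Du Val singularities.
\item $X$ is smooth, and every closed fiber is reduced at the generic points of its one-dimensional components.
\end{enumerate}
Let $N$ be a line bundle with $N \cdot C \geq p+3$ for every integral curve $C$ contracted by $f$. Then $K_X + N$ has property $N_p$ over $S$, and it has property $N_p$ on every scheme-theoretic closed fiber. In particular, this holds for $K_X + (p+3)A$ whenever $A$ is $f$-ample.
\end{thm}

The constant is optimal, because a line bundle of degree $p+2$ on an elliptic curve does not have property $N_p$. Case (a) covers all fibrations of a smooth surface over a curve and all resolutions of normal surface singularities. The generators of the relative canonical algebra of such a morphism are the subject of Reid's 1-2-3 conjecture (see \cite{Kon01}). Corollary \ref{cor:canonical} gives a statement about higher syzygies: on the relative canonical model, $mK_X$ has property $N_p$ over $S$ for all $m \geq p+3$.

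Finally, we obtain a result on Mukai's original conjecture.

\begin{thm}
\label{thm:finite}
Let $X$ be a smooth projective surface. Assume that the monoid of nef line bundles is finitely generated and that all of them are semiample, as is the case on a complex Mori dream surface. Fix $p \geq 0$. Among the line bundles $N$ with $N \cdot C \geq p+3$ for all integral curves $C$, there are only finitely many for which $K_X + N$ does not have property $N_p$.

In particular, $K_X + (p+4)A$ has property $N_p$ for all but finitely many ample $A$.
\end{thm}

We do not decide Mukai's conjecture for an arbitrary polarization. Nor do we answer Question \ref{q:green} for curves that are not generically planar, which is the reason for the restriction in case (b).

The proof of Theorem \ref{thm:main} rests on Green's Linear Syzygy Theorem \cite{Gre99}. Eisenbud applies this result to smooth curves in \cite[Chapter 8]{Eis05}. It tolerates vanishing products of sections, provided that there are not too many of them. We sort the vanishing products by subcurves, and we count them with two inequalities of Clifford type. On each subcurve $Y$, the dualizing sheaf has fewer than $\frac12 \deg B|_Y$ independent sections, while more than $\frac12 \deg B|_Y$ independent sections of $B|_Y$ extend to $Z$ (see Lemma \ref{lem:upper} and Lemma \ref{lem:lower}).

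\subsection*{Notation}
\begin{center}
\begin{tabular}{ r l }
$\kk$ & algebraically closed ground field of any characteristic \\
$Z$ & curve, that is, a projective scheme over $\kk$ of pure \\
 & dimension one without embedded points \\
$Y \subset Z$ & subcurve, that is, a non-empty closed subscheme \\
 & which is a curve ($Y = Z$ is allowed) \\
$\II_Y$, $\omega_Y$ & ideal sheaf of $Y$ in $Z$, dualizing sheaf of $Y$ \\
$p_a(Y)$ & $1 - \chi(\OO_Y)$
\end{tabular}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

We first recall the description of syzygies by kernel bundles, following \cite{Gre84, Laz89}. Let $B$ be an ample and globally generated line bundle on a projective scheme $T$, and set $V = H^0(T,B)$. The \emph{Koszul cohomology group} $K_{i,q}$ is the homology of
\begin{equation}
\label{eq:koszul}
\wedge^{i+1} V \otimes H^0(B^{q-1}) \to \wedge^{i} V \otimes H^0(B^{q}) \to \wedge^{i-1} V \otimes H^0(B^{q+1}).
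\end{equation}
We say that $B$ has \emph{property $N_p$} if $K_{i,q} = 0$ for $i \leq p$ and $q \geq 2$. The case $i=0$ says that $\Sym^q V \to H^0(B^q)$ is surjective for all $q \geq 1$, and thus $B$ is very ample. The other groups then compute the non-linear syzygies of the homogeneous coordinate ring. We do not assume that $H^0(\OO_T) = \kk$.

If a finite-dimensional vector space $V$ maps to $H^0(B)$ and generates $B$, we write $M_V$ for the kernel of $V \otimes \OO \to B$. For $V = H^0(B)$ we write $M_B$. There are exact sequences of vector bundles
\begin{equation}
\label{eq:wedge}
0 \to \wedge^{k+1} M_V \to \wedge^{k+1} V \otimes \OO \to \wedge^{k} M_V \otimes B \to 0.
\end{equation}
They show that $K_{i,q}$ embeds into $H^1(\wedge^{i+1} M_B \otimes B^{q-1})$. Therefore, property $N_p$ follows from
\begin{equation}
\label{eq:vanishing}
H^1(T, \wedge^k M_B \otimes B^q) = 0 \quad \text{for $0 \leq k \leq p+1$ and $q \geq 1$.}
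\end{equation}
If $V \to H^0(B)$ is surjective, then $M_V$ is the direct sum of $M_B$ and a trivial bundle. Hence, \eqref{eq:vanishing} is equivalent to the same statement for $M_V$.

\begin{defn}
\label{def:relative}
Let $f \colon X \to S$ be projective. An $f$-ample line bundle $B$ has \emph{property $N_p$ over $S$} if the following holds. Whenever a finite-dimensional space of sections $V$ generates $f_*B$ on an open set $S_0 \subset S$, it generates $B$ on $f^{-1}(S_0)$, and on $S_0$ we have
\[
R^1 f_* (\wedge^k M_V \otimes B^q) = 0 \quad \text{for $0 \leq k \leq p+1$ and $q \geq 1$.}
\]
\end{defn}

This is the strong cohomological form of the property. By \eqref{eq:wedge}, it implies that \eqref{eq:koszul} is exact for $i \leq p$ and $q \geq 2$ when $H^0$ is replaced by $f_*$.

Our main tool is the following result.

\begin{thm}[{Linear Syzygy Theorem, \cite{Gre99}, \cite[Theorem 7.1]{Eis05}}]
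\label{thm:lst}
Let $V$ be a finite-dimensional vector space, and let $E = \bigoplus_{q \geq 0} E_q$ be a finitely generated graded $\Sym V$-module with $E_0 \neq 0$. Consider the affine cone of rank one relations
\[
\Sigma(E) = \{ v \otimes e \in V \otimes E_0 : ve = 0 \}.
\]
Then the Koszul differential $\wedge^j V \otimes E_0 \to \wedge^{j-1} V \otimes E_1$ is injective for all
\[
j > \max \{ \dim E_0 - 1, \ \dim \Sigma(E) \}.
\]
\end{thm}

Next, we collect some standard facts about a curve $Z$. A coherent sheaf on $Z$ is \emph{pure} if it has no non-zero subsheaf of finite length. A map to a pure sheaf vanishes once it vanishes at all generic points. Consequently, a pure quotient of a given sheaf is determined by its generic stalks. The annihilator of a non-zero pure sheaf defines a subcurve.

The sheaf $\omega_Z$ is pure, and $H^1(\FF)^{\vee} \cong \Hom(\FF, \omega_Z)$ for all coherent $\FF$. If $Y$ is a subcurve, then $\omega_Y = \lHom(\OO_Y, \omega_Z)$ is the subsheaf of $\omega_Z$ annihilated by $\II_Y$. It has the same generic lengths as $\OO_Y$, and
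\[
h^0(\omega_Y) = h^1(\OO_Y), \qquad \chi(\omega_Y) = -\chi(\OO_Y).
\]
Let $C_i$ be the integral components of $Z$, and let $m_i$ be the length of $\OO_Y$ at the generic point of $C_i$. For any line bundle $B$ we have
\[
\deg B|_Y = \chi(B|_Y) - \chi(\OO_Y) = \sum_i m_i \deg B|_{C_i}.
\]

Assume now that $Z$ is generically planar. At a generic point, every ideal is a power of the maximal ideal. Thus, a subcurve is determined by its multiplicities $m_i$, and \emph{there are only finitely many subcurves}. For $Y \subsetneq Y'$ we write $Y' - Y$ for the subcurve whose multiplicities are the differences. The sheaf $\II_Y/\II_{Y'} \subset \OO_{Y'}$ is pure. It is annihilated by $\II_{Y'-Y}$, since this holds at the generic points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generically planar curves}
\label{sec:curves}

In this section $Z$ is a generically planar curve, and $B$ is a line bundle that satisfies \eqref{eq:degree}. We write $d(Y) = \deg B|_Y$ and $V = H^0(Z,B)$. The hypothesis is equivalent to each of the inequalities
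\begin{equation}
\label{eq:half}
d(Y) + 2\chi(\OO_Y) \geq p+3, \qquad \chi(B|_Y) \geq \frac{d(Y) + p + 3}{2}.
\end{equation}
The bundle $B$ is ample, because it has positive degree on every integral component. Our goal is to prove \eqref{eq:vanishing}.

The first lemma is contained in \cite{CFHR99}. We recall the argument.

\begin{lem}
\label{lem:generated}
The bundle $B$ is globally generated, and $H^1(Z,B) = 0$.
\end{lem}

\begin{proof}
It is enough to show $H^1(\II \otimes B) = 0$ for every ideal $\II \subset \OO_Z$ of colength at most one. Otherwise, there is a non-zero map $\varphi \colon \II \otimes B \to \omega_Z$. Let $Y$ be the subcurve defined by the annihilator of its image. The image of $\varphi$ and the sheaf $\II \OO_Y \otimes B$ are pure quotients of $\II \otimes B$ with the same generic stalks, so they agree. We obtain an inclusion $\II \OO_Y \otimes B \subset \omega_Y$ whose cokernel has finite length. This gives
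\[
d(Y) + \chi(\OO_Y) - 1 \leq \chi(\omega_Y) = -\chi(\OO_Y),
\]
which contradicts \eqref{eq:half}.
\end{proof}

The next proof decomposes a curve along a zero divisor, as in Ramanujam's lemma \cite{Ram72}.

\begin{lem}
\label{lem:upper}
Every subcurve $Y \subset Z$ satisfies
\[
h^0(\omega_Y) = h^1(\OO_Y) \leq \frac{d(Y) - p - 1}{2}.
\]
\end{lem}

\begin{proof}
We use induction on the sum of the multiplicities of $Y$. If $h^0(\OO_Y) = 1$, then $h^1(\OO_Y) = p_a(Y)$, and the claim is \eqref{eq:degree}.

Otherwise, $H^0(\OO_Y)$ is a finite $\kk$-algebra of dimension at least two, and it contains a zero divisor $s \neq 0$. The annihilator of $s$ defines a subcurve $Y_1 \subsetneq Y$ with $s\OO_Y \cong \OO_{Y_1}$. Set $Y_2 = Y - Y_1$. Comparing generic lengths, we see that $\OO_{Y_2}$ is the quotient of $\OO_Y/s\OO_Y$ by a subsheaf of finite length. Therefore,
\[
h^1(\OO_Y) \leq h^1(\OO_{Y_1}) + h^1(\OO_{Y_2}) \leq \frac{d(Y_1) + d(Y_2) - 2(p+1)}{2} \leq \frac{d(Y) - p - 1}{2}. \qedhere
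\]
\end{proof}

Let $r(Y)$ be the rank of the restriction map $V \to H^0(Y, B|_Y)$. If this map is surjective, then \eqref{eq:half} bounds $r(Y)$ from below. The key point is that the same bound holds without surjectivity.

\begin{lem}
\label{lem:lower}
Every subcurve $Y \subset Z$ satisfies
\[
r(Y) \geq \frac{d(Y) + p + 3}{2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:generated} we have $H^1(B) = 0$, and hence $H^1(B|_Y) = 0$. The restriction sequence gives
\[
r(Y) = \chi(B|_Y) - h^1(\II_Y \otimes B).
\]
By \eqref{eq:half} we may assume that $U = \Hom(\II_Y \otimes B, \omega_Z)$ is not zero.

Let $\xi$ be a generic point of $Z$. The submodules of $(\II_Y \otimes B)_{\xi}$ form a finite chain. Thus, among the kernels at $\xi$ of the elements of $U$ there is a smallest one. The elements with a larger kernel, if there are any, vanish on the next submodule in the chain, so they form a proper linear subspace of $U$. Since $\kk$ is infinite, we can choose a non-zero $\varphi \in U$ whose kernel is smallest at all generic points simultaneously.

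Write $\ker \varphi = \II' \otimes B$. The sheaf $\OO_Z/\II'$ is an extension of $\OO_Y$ by the non-zero pure sheaf $\II_Y/\II'$. Hence, $\II'$ is the ideal of a subcurve $Y' \supsetneq Y$. Set
\[
\FF = (\II_Y/\II_{Y'}) \otimes B, \qquad W = Y' - Y.
\]
Every element of $U$ vanishes on $\II_{Y'} \otimes B$ at the generic points, and therefore everywhere. This means that $U = \Hom(\FF, \omega_Z)$, and so $h^1(\II_Y \otimes B) = h^1(\FF)$. The exact sequence $0 \to \FF \to B|_{Y'} \to B|_Y \to 0$ now yields
\[
r(Y) = \chi(B|_{Y'}) - \chi(\FF) - h^1(\FF) = \chi(B|_{Y'}) - h^0(\FF).
\]

The sheaf $\FF$ is annihilated by $\II_W$, so $\varphi$ embeds it into $\omega_W$. Lemma \ref{lem:upper} implies $h^0(\FF) \leq d(W)/2$. Applying \eqref{eq:half} to $Y'$, we conclude that
\[
r(Y) \geq \frac{d(Y') + p + 3}{2} - \frac{d(W)}{2} = \frac{d(Y) + p + 3}{2}. \qedhere
\]
\end{proof}

Theorem \ref{thm:main} is a consequence of the following statement.

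\begin{thm}
\label{thm:vanishing}
We have $H^1(Z, \wedge^k M_B \otimes B^q) = 0$ for $0 \leq k \leq p+1$ and $q \geq 1$.
\end{thm}

\begin{proof}
Let $n = \dim V$. The bundle $M_B$ has rank $n-1$ and determinant $B^{-1}$. We may assume $k \leq n-1$, and we set $j = n-1-k$. Note that $j \geq n-p-2$. By duality,
\[
H^1(\wedge^k M_B \otimes B^q)^{\vee} \cong H^0(\wedge^j M_B \otimes \omega_Z \otimes B^{1-q}).
\]
A general section of $B$ generates it at all generic points, so multiplication by this section is injective on pure sheaves. It is therefore enough to treat the case $q = 1$.

Consider the graded module $E = \bigoplus_{m \geq 0} H^0(\omega_Z \otimes B^m)$. It is finitely generated over $\Sym V$, because $V$ defines a finite morphism to projective space. The sequences \eqref{eq:wedge} are locally split, so they stay exact after tensoring with $\omega_Z$. They show that
\[
H^0(\wedge^j M_B \otimes \omega_Z) = \ker \left( \wedge^j V \otimes E_0 \to \wedge^{j-1} V \otimes E_1 \right).
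\]
There is nothing to prove if $E_0 = 0$. Otherwise, by Theorem \ref{thm:lst} it suffices to check that
\begin{equation}
\label{eq:goal}
\dim E_0 \leq n - p - 2 \quad \text{and} \quad \dim \Sigma(E) \leq n-p-3.
\end{equation}

Lemma \ref{lem:upper} and Lemma \ref{lem:lower} give
\begin{equation}
\label{eq:gap}
r(Y) - h^0(\omega_Y) \geq p+2
\end{equation}
for every subcurve $Y$. The case $Y = Z$ is the first inequality in \eqref{eq:goal}. In particular, $n - p - 3 \geq 0$, which settles the second one if $\Sigma(E) = \{0\}$.

Let $s \otimes \eta$ be a non-zero element of $\Sigma(E)$, and let $Y$ be the subcurve defined by the annihilator of $\eta \in H^0(\omega_Z)$. Then $\eta \in H^0(\omega_Y)$, and the equation $s \eta = 0$ says that $s \in H^0(\II_Y \otimes B)$. For fixed $Y$, the rank one tensors in $H^0(\II_Y \otimes B) \otimes H^0(\omega_Y)$ form a variety of dimension
\[
(n - r(Y)) + h^0(\omega_Y) - 1,
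\]
and this is at most $n-p-3$ by \eqref{eq:gap}. Since there are only finitely many subcurves, the second inequality in \eqref{eq:goal} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adjoint bundles}
\label{sec:adjoint}

Let $f \colon X \to S$ be a projective morphism of varieties with fibers of dimension at most one. For a closed point $s \in S$, let $X_s$ be the scheme-theoretic fiber. Dividing $\OO_{X_s}$ by its largest subsheaf of finite length, we obtain a subscheme $Z_s \subset X_s$ which is either a curve or empty.

\begin{lem}
\label{lem:criterion}
Let $B$ be a line bundle on $X$. Assume that every non-empty $Z_s$ is generically planar, and that $B|_{Z_s}$ satisfies \eqref{eq:degree}. Then $B$ has property $N_p$ over $S$, and $B|_{X_s}$ has property $N_p$ for all closed points $s$.
\end{lem}

\begin{proof}
The bundle $B$ is $f$-ample, since it has positive degree on all contracted curves. The functor $R^1 f_*$ is right exact on coherent sheaves. Thus, for any vector bundle $\GG$ on $X$ we have
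\begin{equation}
\label{eq:basechange}
R^1 f_* \GG \otimes \kk(s) \cong H^1(X_s, \GG) \cong H^1(Z_s, \GG).
\end{equation}
By Lemma \ref{lem:generated} and Nakayama's Lemma, $R^1 f_* B = 0$. Over an affine neighborhood of $s$, the ideal of $X_s$ is a quotient of a trivial bundle. Its tensor product with $B$ therefore has vanishing $R^1 f_*$, and the first of the maps
\[
f_* B \otimes \kk(s) \to H^0(X_s, B) \to H^0(Z_s, B)
\]
is surjective. The kernel of $B|_{X_s} \to B|_{Z_s}$ has finite length. Hence, the second map is surjective too, and $B|_{X_s}$ is globally generated because $B|_{Z_s}$ is.

Let $V$ generate $f_* B$ on an open set $S_0$. For each closed point $s \in S_0$, the space $V$ surjects onto both $H^0(X_s,B)$ and $H^0(Z_s,B)$. In particular, it generates $B$ on $f^{-1}(S_0)$. Theorem \ref{thm:vanishing} and the remark after \eqref{eq:vanishing} show that all three groups in \eqref{eq:basechange} vanish for $\GG = \wedge^k M_V \otimes B^q$, where $k \leq p+1$ and $q \geq 1$. The vanishing of the first group gives property $N_p$ over $S$, and that of the second gives property $N_p$ on $X_s$.
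\end{proof}

In both cases of Theorem \ref{thm:relative} the curves $Z_s$ are generically planar. Moreover, $N \cdot Y \geq p+3$ for each subcurve $Y \subset Z_s$. In view of \eqref{eq:half} and Lemma \ref{lem:criterion}, the theorem follows once we show that
\begin{equation}
\label{eq:adjunction}
K_X \cdot Y + 2\chi(\OO_Y) \geq 0
\end{equation}
for all such $Y$. We do this in the next two subsections.

\subsection{Surfaces}

Assume that $X$ is a surface with at most Du Val singularities, and let $\pi \colon \tilde X \to X$ be the minimal resolution, so that $K_{\tilde X} = \pi^* K_X$. We regard $Y$ as an effective Weil divisor with ideal $\OO_X(-Y)$, and we lift it to $\tilde X$ as in \cite{CFHR99}.

Consider the divisors that are the sum of the strict transform of $Y$ and an effective exceptional divisor, and that have non-positive degree on every exceptional curve. They exist by negative definiteness, and they are closed under taking coefficientwise minima. Let $\tilde Y$ be the smallest one. By minimality, the pullback of any local function that vanishes on $Y$ vanishes on $\tilde Y$. Thus, $\pi_* \OO(-\tilde Y) = \OO_X(-Y)$. The singularities are rational and $-\tilde Y$ is $\pi$-nef, so $R^1 \pi_*$ vanishes on both $\OO_{\tilde X}$ and $\OO(-\tilde Y)$ \cite[Theorem 12.1]{Lip69}. It follows that $\chi(\OO_Y) = \chi(\OO_{\tilde Y})$, and adjunction on $\tilde X$ gives
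\begin{equation}
\label{eq:square}
K_X \cdot Y + 2\chi(\OO_Y) = -\tilde Y^2.
\end{equation}
The divisor $\tilde Y$ is supported on a fiber of the non-constant morphism $f \circ \pi$. The Hodge Index Theorem, applied on a compactification, shows that $\tilde Y^2 \leq 0$. This proves \eqref{eq:adjunction}, and with it Theorem \ref{thm:relative} (a).

\begin{cor}
\label{cor:canonical}
Let $f \colon X \to S$ be a non-constant projective morphism from a surface with at most Du Val singularities. If $K_X$ is $f$-ample, then $mK_X$ has property $N_p$ over $S$ for all $m \geq p+3$.
\end{cor}

\begin{proof}
By \eqref{eq:square} we have
\[
mK_X \cdot Y + 2\chi(\OO_Y) = (m-1) K_X \cdot Y - \tilde Y^2.
\]
If $K_X \cdot Y \geq 2$, this is at least $2m - 2 \geq m$. If $K_X \cdot Y = 1$, then $\tilde Y^2$ is odd by \eqref{eq:square}, and we again get at least $m$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

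\subsection{Generically reduced fibers}

Assume that we are in case (b), and let $e = \dim X$. We may take $S$ to be affine. Choose $e-1$ general linear combinations of generators of the maximal ideal of $s$, and let $W \subset X$ be the zero scheme of their pullbacks. The base locus $X_s$ of this linear system has dimension at most one, and hence so does $W$. Thus, $W$ is a complete intersection with $\omega_W \cong \omega_X|_W$.

At a generic point of $Z_s$, the ideal of $X_s$ is the maximal ideal of a regular local ring of dimension $e-1$. The chosen functions generate it, so $W$ is reduced there. For a subcurve $Y \subset Z_s$, the composition
\[
\omega_Y = \lHom(\OO_Y, \omega_W) \to \omega_W \to \omega_X|_Y
\]
is therefore an isomorphism at the generic points of $Y$. Since $\omega_Y$ is pure, the map is injective with a cokernel of finite length. We obtain $-\chi(\OO_Y) \leq K_X \cdot Y + \chi(\OO_Y)$. This is \eqref{eq:adjunction}, and the proof of Theorem \ref{thm:relative} is complete.

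\subsection{Projective surfaces}

It remains to pass from relative to global syzygies. We use Fujita's Vanishing Theorem \cite{Fuj83}, which holds in any characteristic. Given a coherent sheaf $\GG$ and an ample divisor $H$ on a projective scheme, it provides an integer $c_0$ such that $\GG(cH+P)$ has no higher cohomology for all $c \geq c_0$ and all nef $P$. For the basic properties of Castelnuovo-Mumford regularity we refer to \cite[Section 1.8]{Laz04}. Splitting the kernel bundle into a horizontal and a vertical part is a technique of Butler \cite{But94}.

\begin{prop}
\label{prop:global}
Let $f \colon X \to S$ be a surjective morphism from a smooth projective surface to a projective variety of positive dimension. Assume that $B$ has property $N_p$ over $S$. Then there is a line bundle $L_0$ on $S$ such that $B + f^*(L_0 + P)$ has property $N_p$ for all nef $P$.
\end{prop}

\begin{proof}
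After twisting $B$ by a line bundle from $S$, we may assume that $B$ is ample and that $V = H^0(B)$ generates $f_* B$. Fix a very ample $H$ on $S$ such that $\OO(cH+P)$ has no higher cohomology for all $c \geq 1$ and all nef $P$. Let $L = \OO(cH+P)$ with $c \geq 3$, and set $B' = B \otimes f^* L$. We will prove \eqref{eq:vanishing} for $B'$ when $c$ exceeds a bound that does not depend on $P$.

Since $\dim S \leq 2$, the bundle $L$ is $0$-regular with respect to $H$. For any $0$-regular sheaf $\GG$, the kernel of $H^0(\GG) \otimes \OO_S \to \GG$ is $3$-regular. Indeed, the map $H^0(\GG) \otimes H^0(\OO(2H)) \to H^0(\GG(2H))$ is surjective, and the groups $H^1(\OO(2H))$, $H^1(\GG(H))$, and $H^2(\OO(H))$ vanish. Applying this to $L$ and then to $M_L(3H)$, we write $M_L$ as the cokernel of a map from copies of $\OO(-6H)$ to copies of $\OO(-3H)$. Thus, the bundle $E_i = \wedge^i (V \otimes M_L)$ has a presentation
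\begin{equation}
\label{eq:presentation}
\bigoplus \OO(-(3i+3)H) \to \bigoplus \OO(-3iH) \to E_i \to 0.
\end{equation}

Let $V' = V \otimes H^0(L)$. Fujita vanishing for the kernel of $V \otimes \OO_S \to f_*B$ shows that $V' \to H^0(B')$ is surjective for large $c$. We may therefore work with $M_{V'}$. The evaluation map of $V'$ factors through $V \otimes f^*L$, which gives an exact sequence
\[
0 \to V \otimes f^* M_L \to M_{V'} \to M_V \otimes f^* L \to 0.
\]
Hence, $\wedge^k M_{V'} \otimes (B')^q$ has a filtration with factors
\[
f^*(E_i \otimes L^{j+q}) \otimes \wedge^j M_V \otimes B^q, \qquad i + j = k.
\]
Let $k \leq p+1$, and set $\RR_{j,q} = f_*(\wedge^j M_V \otimes B^q)$. By Definition \ref{def:relative}, the first cohomology group of such a factor is $H^1(S, E_i \otimes L^{j+q} \otimes \RR_{j,q})$. By \eqref{eq:presentation} and the right exactness of $H^2$, it vanishes as soon as
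\[
H^1\big(\RR_{j,q} \otimes L^{j+q}(-3iH)\big) = H^2\big(\RR_{j,q} \otimes L^{j+q}(-(3i+3)H)\big) = 0.
\]
For $q \in \{1,2\}$ only finitely many sheaves $\RR_{j,q}$ occur, and Fujita vanishing gives the claim for large $c$.

In particular, $H^1((B')^2) = 0$. We also have $H^2(X, B') = H^2(S, f_*B \otimes L) = 0$ for large $c$. Thus, $\OO_X$ is $3$-regular with respect to $B'$. For $q \geq 3$ this means that $H^1((B')^{q-1}) = H^2((B')^{q-2}) = 0$. The remaining cases then follow from the exact sequence
\[
\wedge^{k+2} V' \otimes (B')^{q-2} \to \wedge^{k+1} V' \otimes (B')^{q-1} \to \wedge^k M_{V'} \otimes (B')^q \to 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $P_1, \ldots, P_t$ generate the monoid of nef line bundles, and choose $\ell > 0$ such that all $\ell P_i$ are globally generated. Suppose that there is an infinite sequence of distinct exceptions $N = \sum a_i P_i$. After passing to a subsequence, each $a_i$ is either constant, or constant modulo $\ell$ and tending to infinity. Let $I$ be the set of indices of the second kind.

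Let $f \colon X \to S$ be the morphism onto the image of the product of the maps given by $|\ell P_i|$ for $i \in I$. Then $\ell P_i = f^* Q_i$, where each $Q_i$ is nef and $\sum_{i \in I} Q_i$ is ample. The members of our sequence have the form
\[
N = N_0 + f^* \sum_{i \in I} b_i Q_i,
\]
where $N_0$ is fixed and all $b_i$ tend to infinity. They are distinct, so $S$ is not a point. Since $N_0$ has the same degree as $N$ on contracted curves, Theorem \ref{thm:relative} shows that $K_X + N_0$ has property $N_p$ over $S$. Let $L_0$ be given by Proposition \ref{prop:global}. Eventually $\sum b_i Q_i - L_0$ is nef, and then $K_X + N$ has property $N_p$. This is a contradiction.
\end{proof}

\end{document}
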